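\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{df}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Pbar}{\overline P^{\star}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{From estimators to robust tests for arbitrary loss functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Robust tests -- Minimax risk -- Convex models -- PAC-Bayesian bounds -- Bayes-like posterior}
\subjclass{Primary 62G05, 62G35, 62C20}

\begin{abstract}
T-estimators, $\rho$-estimators, $\ell$-estimators and Bayes-like posteriors are all built from sums of bounded pairwise test statistics. Suitable tests have been found for particular losses. We study whether they exist for every loss, and how their performance compares with that of the best estimator. For every centrally symmetric convex model and every seminorm loss, we prove that there are tests which attain the minimax risk up to a factor $\log n$. The associated estimator minimizes a convex criterion, and its dependence on the confidence level and on the Hellinger misspecification is optimal at all levels simultaneously. A factor $\log n/\log\log n$ is unavoidable. For an arbitrary model and an arbitrary metric loss, we turn any estimator into a family of robust tests. The sample size that these tests require is controlled by the redundancy of the model, and our bound is sharp. Finally, we exhibit a model which can be robustly estimated at rate $1/n$ in total variation, but on which no family of tests has a nontrivial uniform guarantee at any sample size. All the results are nonasymptotic.
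\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,\dots,X_n$ be independent observations, modelled as a sample from an unknown element of a family $\sM$, and let $\ell$ be a loss function. A general way of estimating this element is to attach a bounded function $t_{(P,Q)}$ to each pair of candidates, to prefer $Q$ to $P$ when $\sum_it_{(P,Q)}(X_i)$ is positive, and to select a candidate which no other one beats by much. The method goes back to Le Cam (1973) and Birg\'e (1983). It includes the estimators of Yatracos (1985), the T-estimators of Birg\'e (2006), the $\rho$-estimators of Baraud, Birg\'e and Sart (2017) and the $\ell$-estimators of Baraud (2021). Baraud (2024) transposed it to the Bayesian paradigm, with the aim of obtaining one construction for many losses. Its appeal is robustness: sums of bounded functions are little affected by outliers, by misspecification or by a lack of equidistribution.

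These constructions take the tests as an input. Baraud (2021, 2024) provides tests for the total variation, Hellinger and $\mathbb L_j$-losses and for losses given by a variational formula. Their optimality is then checked model by model. Recent developments, such as Khribch and Alquier (2026) and Compton and Li (2026), concern the Hellinger loss. This leaves open the question of the scope of the method. \emph{If some estimator achieves a given accuracy, for a given model and a given loss, are there robust tests which achieve it too?}

Positive answers are known in special cases. For the Hellinger loss, Birg\'e (1983) obtains one under conditions that link this distance to the Kullback--Leibler divergence. For a single linear functional on a convex model, one follows from Donoho and Liu (1991) and Juditsky and Nemirovski (2009). The closest work on general norms that we know of is Juditsky and Nemirovski (2020). Their polyhedral estimates are built from finitely many linear statistics. They are shown to be nearly minimax in Gaussian noise under structural assumptions on both the parameter set and the norm, for instance when the parameter set and the dual unit ball are spectratopes. On the qualitative side, Le Cam and Schwartz (1960) characterized the existence of consistent estimators by continuity properties for weak uniform structures.

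We give an answer in three parts.

First, on a centrally symmetric convex model, tests attain the minimax risk up to a factor $\log n$ for \emph{every} seminorm loss. There is no entropy condition, and no relation is assumed between the loss and the Hellinger distance. The tests derive from a single prior on bounded functions. They yield an estimator with the optimal dependence on the confidence level and on the misspecification. They also yield a deterministic formula for the minimax risk, valid up to the same factor. We show that the logarithm cannot be removed.

Second, on an arbitrary model and for an arbitrary metric loss, an averaged influence function of any estimator is a family of robust tests. Suppose that the estimator uses $n$ observations and withstands the corruption of a fraction $\eps$ of them. Then the tests need of the order of $(I_n+1)\min\{n,\eps^{-2}\}$ observations, where $I_n$ is the redundancy of the model. This order is sharp.

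Third, when the redundancy is infinite the method may fail completely, even for the total variation and Hellinger losses and even though robust estimation is possible at rate $1/n$.

Several of our tools are classical. We control families of linear statistics by the PAC-Bayesian technique of Catoni (2004); see Catoni and Giulini (2017) for a use close to ours. The interpolation in the proof of Theorem~\ref{thm-gen} is a continuous form of the hybrid argument of Goldwasser and Micali (1984). Our lower bounds rest on the fact that an average of typical empirical measures may be atypical, which is in the spirit of the convexity problem of Talagrand (1995). The models of Proposition~\ref{prop-sharp} are standard in goodness-of-fit testing; see Paninski (2008), Diakonikolas {\em et al.} (2018) and Canonne {\em et al.} (2023).

Section~\ref{sec-set} presents the setting and defines the risk that tests can guarantee. Section~\ref{sec-con} describes the construction for convex models. The main results are stated in Section~\ref{sec-main} and illustrated in Section~\ref{sec-app}. The upper bounds are proven in Section~\ref{sec-up} and the lower bounds in Section~\ref{sec-low}.

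\section{The statistical setting}\label{sec-set}
The variables $X_1,\dots,X_n$, with $n\ge2$, are independent and take their values in a standard Borel space $E$. Their distributions $P_i^\star$ are arbitrary, and we set $\Pbar=n^{-1}\sum_iP_i^\star$. We say that \emph{at most $k$ observations are corrupted} when the statistician sees a vector which differs from $(X_1,\dots,X_n)$ in at most $k$ coordinates. These coordinates and their new values may depend on the whole sample.

The model $\sM$ is a set of probabilities on $E$ and the loss $\ell$ is a pseudo-metric on $\sM$. This covers the estimation of any functional with values in a metric space. The minimax risk and the Hellinger modulus of the loss are
\[
R_n=\inf_{\widehat P}\sup_{P\in\sM}\E_P\,\ell(P,\widehat P),\qquad
\omega(\eta)=\sup\{\ell(P,Q):P,Q\in\sM,\ h(P,Q)\le\eta\}.
\]
Here $\E_P$ refers to an uncorrupted i.i.d.\ sample from $P$, and $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. No robustness is asked of the estimators that define $R_n$.

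\subsection{The risk guaranteed by a family of tests}
A \emph{family of tests} consists of bounded functions $t_{(P,Q)}$ on $E$, indexed by $P,Q\in\sM$, such that $t_{(P,Q)}=-t_{(Q,P)}$. Let $\PP_n$ be the empirical measure of the observed data, and set
\[
\Delta(P)=\sup_{Q\in\sM}\big[\PP_nt_{(P,Q)}+\ell(P,Q)\big].
\]
An $\ell$-estimator is a point $\widehat P$ that minimizes $P\mapsto\sup_Q\PP_nt_{(P,Q)}$ up to some $\zeta\ge0$. For every $P\in\sM$,
\[
\ell(P,\widehat P)-\Delta(P)\le\PP_nt_{(\widehat P,P)}\le\sup_Q\PP_nt_{(P,Q)}+\zeta\le\Delta(P)+\zeta,
\]
so that
\begin{equation}\label{eq-ell}
\ell(P,\widehat P)\le2\Delta(P)+\zeta.
\end{equation}
The risk bounds for $\ell$- and $\rho$-estimators are obtained by controlling quantities of this form.

\begin{df}
The \emph{testing risk} is $\cT_n=\inf\sup_{P\in\sM}\E_P\,\Delta(P)$, where the infimum runs over all families of tests.
\end{df}
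The tests may depend on $n$, $\sM$ and $\ell$ in any way. In particular they may include penalties, or depend on $P$ and $Q$ through approximating points in a net. The null tests show that $\cT_n$ is at most the diameter of $(\sM,\ell)$.

\subsection{Notation and conventions}
We write $Pf=\int f\,dP$ and $x_+=\max\{x,0\}$, and we denote the Kullback--Leibler divergence by $\KL$. The letters $C$ and $c$ stand for positive numerical constants which may change from line to line. Estimators $T$ are such that $\ell(P,T(y))$ and $\ell(T(y),T(z))$ are Borel functions of $(y,z)$. Tests are universally measurable, jointly with the parameters when the model is parametrized. Expectations of suprema are outer expectations.

\section{Construction of the tests on a symmetric convex model}\label{sec-con}
\begin{ass}\label{ass-conv}
There are a probability $P_0$ and a convex set of functions $K=-K$ such that $\sM=\{P_u=(1+u)\cdot P_0,\ u\in K\}$. There is a seminorm $\|\cdot\|$ on the linear span of $K$ such that $\ell(P_u,P_v)=\|u-v\|$.
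\end{ass}
The first part only says that $\sM$ is convex and has a centre of symmetry $P_0$. Indeed, if $P$ and $2P_0-P$ are both probabilities, then $P\le2P_0$. In particular $|u|\le1$ for $u\in K$.

\subsection{The criterion}
Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ be the inner product and the norm of $\mathbb L_2(P_0)$. Let $\cB$ be the unit ball of $\mathbb L_\infty(P_0)$, endowed with the weak topology of $\mathbb L_2(P_0)$. It is compact and metrizable. We fix versions $\phi(x)\in[-1,1]$ of its elements which are jointly measurable in $(\phi,x)$ and odd in $\phi$. To get them, take the upper limit of the conditional expectations of $\phi$ along a generating sequence of finite partitions, and then the part which is odd in $\phi$.

Given a probability $\mu$ on $\cB$, we define for $P\in\sM$ and $u\in K$
\begin{align*}
S(P)&=\frac{32}{n}\log\int_\cB\exp\Big[\frac{n}{32}\Big((\PP_n-P)\phi-\frac{|\phi|_2^2}{4}\Big)\Big]d\mu(\phi),\\
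G_\mu(u)&=\frac{32}{n}\log\int_\cB\exp\Big[\frac{n}{32}\Big(\langle u,\phi\rangle-\frac{|\phi|_2^2}{4}\Big)\Big]d\mu(\phi).
\end{align*}
Both functions are convex. The first one is a soft maximum of linear tests against $P$, like the inner Gibbs step in Baraud (2024). The second one is its noiseless counterpart. Our estimators are the elements of the convex set
\[
\widehat\sM=\Big\{P\in\sM:\ S(P)\le\inf_\sM S+1/n\Big\}.
\]
Since $S$ is Lipschitz for the total variation distance, such an element can be chosen measurably in a countable dense subset of $\sM$.

Assume that $\mu$ is symmetric. Let $\nu_u$ be the probability whose density with respect to $\mu$ is proportional to the integrand that defines $G_\mu(u)$, and set $f_u=\int\phi\,d\nu_u(\phi)$. Then $f_{-u}=-f_u$, and we obtain a family of tests by setting
\begin{equation}\label{eq-tests}
t_{(P,Q)}=f_u-\frac{P+Q}{2}f_u\qquad\text{with}\qquad u=\frac{d(Q-P)}{2\,dP_0}\in K.
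\end{equation}

\subsection{Some heuristics}
We need a prior $\mu$ for which $G_\mu(u)$ is large whenever $\|u\|$ is much larger than $R_n$. By the minimax theorem, it is enough to obtain this on average over a random $u$ with a known distribution.

Draw an artificial sample from $P_{u/16}$ and replace $u$ by its posterior mean. By convexity, the new point lies in $K$ and is within $CR_n$ of $u$ for the loss, on average. Two cases may occur. If the $\mathbb L_2$-norm has not been halved, the posterior mean is a good test: it is well correlated with $u$ and it is described by a sample which carries little information. If the norm has been halved, we repeat the operation. After about $\log n$ halvings the norm is below $n^{-1/2}$, and such a point is within $CR_n$ of $0$. Hence either a good test appears along the way, or $\|u\|$ was at most of order $R_n\log n$.

\section{The main results}\label{sec-main}
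\subsection{Symmetric convex models}
\begin{thm}\label{thm-conv}
Under Assumption~\ref{ass-conv}, there is a symmetric probability $\mu$ on $\cB$, depending only on $(\sM,\ell,n)$, with the following property. Let the marginals $P_i^\star$ be arbitrary and let at most $k$ observations be corrupted. For all $P\in\sM$ and $\xi>0$, with probability at least $1-e^{-\xi}$, every $\widehat P\in\widehat\sM$ satisfies
\begin{equation}\label{eq-main}
\ell(P,\widehat P)\le C\bigg[R_n\log n+\omega\bigg(h(\Pbar,P)+\sqrt{\frac{\xi+k}{n}}\bigg)\bigg].
\end{equation}
\end{thm}
The procedure does not depend on $\xi$, on $k$ or on the misspecification. A posterior version follows at once. If a prior $\pi$ charges all the nonempty open subsets of $\sM$ for the total variation distance, then $\pi(\cdot\mid\widehat\sM)$ is well defined and is supported by the ball \eqref{eq-main}. No lower bound on the prior mass of this ball is needed. The prior $\mu$ comes from a minimax theorem, and we make no claim about the cost of computing it.

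To compare the testing risk with the minimax risk, we introduce the deterministic quantity
\[
\cV_n=\inf_{\mu\ \mathrm{symmetric}}\ \sup\big\{\|u\|:\ u\in K,\ G_\mu(u)\le1/n\big\}.
\]
\begin{thm}\label{thm-log}
\emph{(i)} Under Assumption~\ref{ass-conv},
\[
\max\{R_n,\cT_n\}\le67\,\cV_n\le CR_n\log n.
\]
\emph{(ii)} For every sufficiently large $n$, there are a model on a finite set and a loss which satisfy Assumption~\ref{ass-conv} and for which
\[
R_n\le C\qquad\text{and}\qquad\cT_n\ge c\,\frac{\log n}{\log\log n}.
\]
\end{thm}
The worst-case price of the testing method on these models is thus determined up to a factor $\log\log n$.

\subsection{Arbitrary models}
We now drop Assumption~\ref{ass-conv}. The redundancy of the model is
\[
I_n=\inf_M\sup_{P\in\sM}\KL(P^{\otimes n},M),
\]
where $M$ runs over the probabilities on $E^n$. It satisfies $I_n\le nI_1$ and $I_n\le\log|\sM|$. Moreover $I_1\le\log B$ if all the densities with respect to some probability are bounded by $B$. In particular $I_n$ may be finite when $\sM$ is not totally bounded.

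\begin{ass}\label{ass-est}
There are an estimator $T:E^n\to\sM$, a number $r\ge0$ and an integer $k\in[0,n)$ with the following property. For every $P\in\sM$, with $P^{\otimes n}$-probability at least $9/10$, all the vectors $y$ which differ from the sample in at most $k$ coordinates satisfy $\ell(P,T(y))\le r$.
\end{ass}
By Markov's inequality, this always holds with $k=0$ and any $r>10R_n$.

\begin{thm}\label{thm-gen}
Let Assumption~\ref{ass-est} hold, and set $\eps=(k+1)/n$ and $\tau=\min\{n,\eps^{-2}\}$. There is a family of tests, built explicitly from $T$, with the following property. Let $\xi>0$, and apply the tests to
\[
m\ge C\tau(I_n+1+\xi)
\]
independent observations, at most $c\eps m$ of which are corrupted. If $P\in\sM$ satisfies $h^2(\Pbar,P)\le c/\tau$, then $\Delta(P)\le4r$ with probability at least $1-e^{-\xi}$. Moreover,
\[
\cT_m\le4r+e^{-\xi}\sup_{P,Q\in\sM}\ell(P,Q).
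\]
\end{thm}
Consider for instance a model with bounded densities. By \eqref{eq-ell}, any estimator which withstands a fixed fraction of corruptions can be replaced by an $\ell$-estimator. Only constant factors are lost in the accuracy, the sample size and the tolerated fraction, whatever the loss. An estimator with no robustness at all can be replaced at the cost of squaring the sample size.

Both terms in the definition of $\tau$ are needed, and so is the factor $I_n$.
\begin{prop}\label{prop-sharp}
In each of the following cases there are a finite model and a loss with values in $\{0,1\}$ which satisfy Assumption~\ref{ass-est} with $r=0$ and have the stated properties.

\emph{(i)} For $n\ge2$ and $I\ge481$: $k=0$, $I_n\le I$, and $\cT_m=1$ for all $m\le nI/1443$.

\emph{(ii)} For $n^{-1/2}\le\eps\le1/432$: $k=\lfloor\eps n\rfloor$, $I_n\le72n\eps$, and $\cT_m=1$ for all $m\le n/(432\eps)$.
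\end{prop}

\subsection{The method is not universal}
\begin{thm}\label{thm-fail}
There is a model $\sM$ with the following two properties.

\emph{(i)} For all $n$ and $k$, some estimator has a total variation risk at most $C(k+1)/n$, uniformly over $\sM$, when at most $k$ observations of an i.i.d.\ sample are corrupted.

\emph{(ii)} For the total variation loss and for the Hellinger loss, $\cT_n=1$ for every $n$.
\end{thm}
Our lower bounds concern the guarantee \eqref{eq-ell}, that is, the requirement that the true distribution should beat all its distant competitors with a margin. They do not concern arbitrary functions of the test statistics, from which the whole sample could be recovered.

\section{Applications}\label{sec-app}
\subsection{Confidence level and misspecification}\label{sec-two}
The dependence of \eqref{eq-main} on $h(\Pbar,P)$ and on $\xi$ cannot be improved, in any model.

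If $h(P,Q)\le\eta$, a sample from $P$ is misspecified by at most $\eta$ for both $P$ and $Q$. An error of order $\omega(\eta)$ is therefore unavoidable.

If $h^2(P,Q)\le1/2$, the two error probabilities of any test between $P^{\otimes n}$ and $Q^{\otimes n}$ add up to at least $\frac12(1-h^2)^{2n}\ge\frac12e^{-4nh^2}$. Under one of these distributions, any estimator thus errs by at least $\ell(P,Q)/2$ with probability at least $\frac14e^{-4nh^2}$. This accounts for the term $\omega(\sqrt{\xi/n})$. It also shows that
\begin{equation}\label{eq-two}
\omega\big(1/(2\sqrt n)\big)\le8eR_n.
\end{equation}

\subsection{Examples}
Let $P_0$ be the uniform distribution on $[0,1]^d$. Let $K$ be the set of centred functions bounded by $1$ in a H\"older, Sobolev or Besov ball, possibly anisotropic, or in an intersection of such balls. Theorem~\ref{thm-conv} applies to the $\mathbb L_j$-losses for $1\le j\le\infty$. It does not need the comparison between the $\mathbb L_j$- and supremum norms on the model that is assumed in Baraud (2024, Proposition~2). It also applies to the Wasserstein distance of order one, to norms of derivatives, and to any norm of a vector of linear functionals.

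Assumption~\ref{ass-conv} is preserved when the data go through a Markov kernel which is one-to-one on the model, the loss being measured on the original distributions. Deconvolution and other linear inverse problems are thus covered, with no condition on the decay of the singular values.

\subsection{Convex models which are not symmetric}
Let $\sM$ be convex and let $\ell$ derive from a seminorm. Assume that there are $P_0\in\sM$ and $\kappa\in(0,1]$ such that $P_0-\kappa(P-P_0)\in\sM$ for all $P\in\sM$. Replace each observation, independently and with probability $1-\kappa$, by a draw from $P_0$. This maps $P$ to $P_0+\kappa(P-P_0)$, which belongs to the symmetric submodel $\sM\cap(2P_0-\sM)$, and it does not increase Hellinger distances. Applying Theorem~\ref{thm-conv} to this submodel and dilating the result gives \eqref{eq-main} with $C/\kappa$ in place of $C$.

\section{Proofs of the upper bounds}\label{sec-up}
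\subsection{Preliminary results}
We use the Gibbs variational formula. For a bounded function $g$ and probabilities $\mu$ and $\nu$,
\begin{equation}\label{eq-dv}
\log\int e^g\,d\mu\ge\int g\,d\nu-\KL(\nu,\mu),
\end{equation}
with equality when $d\nu/d\mu$ is proportional to $e^g$.

\begin{lem}\label{lem-lap}
Let $P$ be a probability, $h=h(\Pbar,P)$, $|\phi|\le1$ and $\lambda\in(0,1]$. For the uncorrupted data,
\[
\E\exp\Big(\lambda n\big[(\PP_n-P)\phi-4\lambda P\phi^2\big]\Big)\le e^{7nh^2}.
\]
\end{lem}
\begin{proof}
Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $\log\E e^{\lambda n\PP_n\phi}\le\lambda n(\Pbar\phi+\lambda\Pbar\phi^2)$. Write $\sqrt{d\Pbar}=\sqrt{dP}+(\sqrt{d\Pbar}-\sqrt{dP})$ and expand the square. This gives $\Pbar\phi^2\le2P\phi^2+4h^2$ and
\[
(\Pbar-P)\phi\le2h^2+2h\sqrt{2P\phi^2}\le2h^2+h^2/\lambda+2\lambda P\phi^2.
\]
We conclude with $2\lambda+1+4\lambda^2\le7$.
\end{proof}

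Under Assumption~\ref{ass-conv}, we set $\omega_2(\eta)=\sup\{\|u\|:u\in K,\ |u|_2\le\eta\}$. This function is nondecreasing, and
\begin{equation}\label{eq-mod}
\omega_2(s\eta)\le s\,\omega_2(\eta)\ \text{ for }s\ge1,\qquad\omega_2\le\omega,\qquad\omega_2(n^{-1/2})\le44R_n.
\end{equation}
The first inequality holds because $K$ is star-shaped, and the second because $h(P_0,P_u)\le|u|_2$. The third follows from these two and \eqref{eq-two}.

\subsection{Existence of the prior}
\begin{prop}\label{prop-mu}
Let Assumption~\ref{ass-conv} hold and set $L_n=\lceil\log_4n\rceil$. There is a symmetric probability $\mu$ on $\cB$ such that, for all $u\in K$,
\[
\|u\|\le32L_nR_n+2\,\omega_2\Big(\sqrt{32\,G_\mu(u)_++4096/n}\Big).
\]
\end{prop}
\begin{proof}
We may assume that $R_n$ is finite. For $1\le L\le L_n$, let
\[
A_L=\big\{u\in K:\ \|u\|>32LR_n+2\omega_2(2^{-L})\big\}.
\]

\emph{Step 1: iterated posterior means.} Let $U_0$ have a finitely supported distribution $\pi$ on $A_L$, and let $\delta=1/16$. For $j\ge1$, conditionally on all the previous variables, draw $Y_j$ from $P_{\delta U_{j-1}}^{\otimes n}$ and set
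\[
U_j=\E[U_{j-1}\mid Y_j]=\Phi_j(Y_j).
\]
All the $U_j$ lie in the convex hull of the support of $\pi$, which is a polytope contained in $K$. The likelihoods are positive, so Bayes' formula defines $\Phi_j$ on the whole of $E^n$. Since $U_0,Y_1,Y_2,\dots$ is a Markov chain, an induction gives $U_j=\E[U_0\mid Y_j]$. Hence
\begin{equation}\label{eq-rho}
\rho_j^2:=\E|U_j|_2^2=\E\langle U_0,U_j\rangle.
\end{equation}

Let $R>R_n$. Applying a nearly minimax estimator to $Y_j$ and dividing by $\delta$, we get a function $\widehat u$ of $Y_j$ such that $\E\|\widehat u-U_{j-1}\|\le R/\delta$. By Jensen's inequality conditionally on $Y_j$, we also have $\E\|\widehat u-U_j\|\le R/\delta$. Therefore $\E\|U_j-U_{j-1}\|\le32R_n$.

Suppose that $\rho_L\le2^{-L}$. By \eqref{eq-mod},
\[
\E\|U_L\|\le\omega_2(2^{-L})\,\E\big[1+2^L|U_L|_2\big]\le2\omega_2(2^{-L}).
\]
Then $\E\|U_0\|\le32LR_n+2\omega_2(2^{-L})$, which contradicts the definition of $A_L$. Hence $\rho_L>2^{-L}$. As $\rho_0\le1$, the first index $j$ such that $\rho_j>2^{-j}$ lies in $\{1,\dots,L\}$. It satisfies
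\[
\rho_{j-1}\le2\rho_j\qquad\text{and}\qquad\rho_j>2^{-L}.
\]

\emph{Step 2: a prior adapted to $\pi$.} For this $j$, let $\mu$ be the image of $P_0^{\otimes n}$ by $\Phi_j$, and let $\nu^u$ be the distribution of $U_j$ given $U_0=u$. We use the data processing inequality, the convexity of $\KL$ and the bound $\KL(P_v,P_0)\le|v|_2^2$ to get
\[
\int\KL(\nu^u,\mu)\,d\pi(u)\le n\,\E\,\KL(P_{\delta U_{j-1}},P_0)\le n\delta^2\rho_{j-1}^2\le\frac{n\rho_j^2}{64}.
\]
By \eqref{eq-dv} and \eqref{eq-rho},
\[
\int G_\mu\,d\pi\ge\rho_j^2-\frac{\rho_j^2}{4}-\frac{\rho_j^2}{2}\ge\frac{4^{-L}}{4}.
\]

\emph{Step 3: the minimax theorem.} The probabilities on $\cB$ form a compact convex set for the weak topology. The function $\phi\mapsto\langle u,\phi\rangle-|\phi|_2^2/4$ is bounded and upper semicontinuous on $\cB$. Hence $\int G_\mu\,d\pi$ is concave and upper semicontinuous in $\mu$, and it is affine in $\pi$. Under these conditions the theorem of Fan (1953) allows us to exchange the maximum over $\mu$ and the infimum over finitely supported $\pi$. We obtain a probability $\mu_L$ such that $G_{\mu_L}\ge4^{-L}/4$ on $A_L$. If $A_L$ is empty, $\mu_L$ is arbitrary.

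\emph{Step 4: all scales together.} Mix the $\mu_L$ with weights at least $2^{-(i+1)}$, where $i=L_n-L$, and let $\mu$ be the symmetrization of this mixture. Then $\mu\ge2^{-(i+2)}\mu_L$. We have $4^{-L}\ge4^i/(4n)$, and $32(i+2)\log2\le4^i/32+128$ for all $i\ge0$. Thus, for $u\in A_L$,
\[
G_\mu(u)\ge\frac{4^{-L}}{4}-\frac{32(i+2)\log2}{n}\ge\frac{4^{-L}}{8}-\frac{128}{n}.
\]
Let now $u\in K$ and $\sigma^2=8G_\mu(u)_++1024/n$. If $\sigma\ge1/2$, then $\|u\|\le\omega_2(1)\le\omega_2(2\sigma)$. Otherwise, let $L$ be the largest integer such that $2^{-L}>\sigma$. Then $1\le L\le L_n$ and $2^{-L}\le2\sigma$, and the last display shows that $u\notin A_L$. In both cases $\|u\|\le32L_nR_n+2\omega_2(2\sigma)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm-conv} and Theorem~\ref{thm-log}(i)}
Let $\mu$ be any symmetric probability on $\cB$. Let $P,Q\in\sM$ and let $u$ be as in \eqref{eq-tests}, so that $\ell(P,Q)=2\|u\|$. Set
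\[
b_u=\frac14\int|\phi|_2^2\,d\nu_u+\frac{32}{n}\KL(\nu_u,\mu).
\]
By \eqref{eq-dv}, $S(P)\ge(\PP_n-P)f_u-b_u$ and $G_\mu(u)=\langle u,f_u\rangle-b_u$. Consequently
\begin{equation}\label{eq-key}
\PP_nt_{(P,Q)}=(\PP_n-P)f_u-\langle u,f_u\rangle\le S(P)-G_\mu(u).
\end{equation}
Adding the same inequality for the pair $(Q,P)$ gives $2G_\mu(u)\le S(P)+S(Q)$. In particular,
\begin{equation}\label{eq-G}
G_\mu(u)\le S(P)+\frac1{2n}\qquad\text{when }Q\in\widehat\sM.
\end{equation}

Since $P\phi^2\le2|\phi|_2^2$, Lemma~\ref{lem-lap} with $\lambda=1/32$ shows that, for the uncorrupted data,
\begin{equation}\label{eq-S}
\E e^{nS(P)/32}\le e^{7nh^2(\Pbar,P)}.
\end{equation}
Corrupting $k$ observations changes $S(P)$ by at most $2k/n$. With probability at least $1-e^{-\xi}$ we thus have
\[
S(P)\le224\,h^2(\Pbar,P)+\frac{32\xi+2k}{n}.
\]
For the prior of Proposition~\ref{prop-mu}, Theorem~\ref{thm-conv} now follows from \eqref{eq-G} and \eqref{eq-mod}.

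We turn to Theorem~\ref{thm-log}(i). Proposition~\ref{prop-mu} and \eqref{eq-mod} give $\cV_n\le CR_n\log n$. Conversely, let $\mu$ be symmetric and such that the supremum $V$ in the definition of $\cV_n$ is finite. The function $G_\mu$ is convex and $G_\mu(0)\le0$, so $G_\mu(u/s)\le G_\mu(u)/s$ for $s\ge1$. It follows that
\[
\|u\|\le V\big(1+nG_\mu(u)_+\big)\qquad\text{for all }u\in K.
\]
By \eqref{eq-S}, $\E_P[nS(P)_+]\le32$. With \eqref{eq-G}, this gives $R_n\le2V(3/2+32)=67V$.

Finally, multiply the test \eqref{eq-tests} by $2nV$ if $G_\mu(u)>0$, and by $0$ otherwise. Since $G_\mu$ is even, we obtain a family of tests. By \eqref{eq-key} it satisfies $\Delta(P)\le2V(1+nS(P)_+)$. Hence $\cT_n\le66V$. \qed

\subsection{Proof of Theorem~\ref{thm-gen}}
We call a pair $(P,Q)$ \emph{distant} if $\ell(P,Q)>4r$.

\emph{Step 1: a smooth statistic.} Let $d_H$ be the Hamming distance on $E^n$. For $y,z\in E^n$, set
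\[
H(y,z)=\min\Big\{1,\ \frac{d_H\big(y,\{y':\ell(T(y'),T(z))\le2r\}\big)}{k+1}\Big\}.
\]
The sublevel sets of $H$ are analytic, so $H$ is universally measurable. Say that a sample is good for $P$ if it has the property in Assumption~\ref{ass-est}, and let $z$ be good for $P$. Then $H(y,z)=0$ if $y$ is good for $P$, and $H(y,z)=1$ if $y$ is good for a distant $Q$.

For $y\in E^{2n}$, let $g(y,z)$ be the average of $H(\cdot,z)$ over all the ordered subsamples of $y$ of size $n$. The function $g$ is symmetric in $y$. It changes by at most $1/(k+1)$ when one coordinate of $y$ is modified.

Let $Y_1,\dots,Y_{2n},Y'$ be i.i.d.\ with any distribution. We claim that
\begin{equation}\label{eq-inf}
\E\big[g(Y_1,\dots,Y_{2n-1},Y',z)-g(Y_1,\dots,Y_{2n},z)\big]^2\le\frac1{8n}.
\end{equation}
Let $v_j$ be the variance of the part of degree $j$ in the Hoeffding decomposition of the symmetrized kernel $H(\cdot,z)$. Then $\sum_{j\ge1}v_j\le1/4$. The part of degree $j$ of the U-statistic $g(\cdot,z)$ has variance $v_j\binom nj/\binom{2n}j\le2^{-j}v_j$. A fraction $j/(2n)$ of its terms involve the last coordinate. The left-hand side of \eqref{eq-inf} is therefore at most $n^{-1}\sum_jj2^{-j}v_j\le1/(8n)$.

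\emph{Step 2: the tests.} Fix a distant pair $(P,Q)$ and set $P_s=(1-s)P+sQ$. Draw $s$ from the arcsine density $1/(\pi\sqrt{s(1-s)})$ on $(0,1)$. Then draw $Y\sim P_s^{\otimes2n}$ and, independently, $Z\sim P^{\otimes n}$. Let $\rho_{P,Q}$ be the distribution of $w=(s,Y,Z)$, and define
\[
\phi_w(x)=2(k+1)\sqrt{s(1-s)}\,\big[g(Y_1,\dots,Y_{2n-1},x,Z)-g(Y,Z)\big].
\]
This function is bounded by $1$, and the map $w\mapsto\phi_w$ does not depend on $(P,Q)$.

Let $F(s)=\E[g(Y,Z)\mid s]$. By Step~1, $F(0)\le0.19$ and $F(1)\ge0.81$. By the symmetry of $g$,
\[
F'(s)=2n\,\E\big[(Q-P)g(Y_1,\dots,Y_{2n-1},\cdot,Z)\mid s\big].
\]
Hence
\begin{equation}\label{eq-adv}
\int(Q-P)\phi_w\,d\rho_{P,Q}(w)=\frac\eps\pi\,[F(1)-F(0)]\ge\frac\eps6.
\end{equation}
Since $s(1-s)(P+Q)\le P_s$, inequality \eqref{eq-inf} gives $\int(P+Q)\phi_w^2\,d\rho_{P,Q}\le n\eps^2/2$. As $|\phi_w|\le1$, we obtain
\begin{equation}\label{eq-var}
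\max\Big\{\int P\phi_w^2\,d\rho_{P,Q},\ \int Q\phi_w^2\,d\rho_{P,Q}\Big\}\le\min\{1,n\eps^2\}=\tau\eps^2.
\end{equation}

The variable $w$ can be generated from three $n$-samples of $P$, two $n$-samples of $Q$ and auxiliary randomness, by a rule which does not depend on $(P,Q)$. Choose $M$ such that $\KL(P'^{\otimes n},M)\le I_n+1$ for all $P'\in\sM$. Let $\Pi$ be the distribution of $w$ when the five samples are drawn independently from $M$. Then
\begin{equation}\label{eq-kl}
\KL(\rho_{P,Q},\Pi)\le5(I_n+1).
\end{equation}

For distant pairs we set
\begin{align*}
f_{P,Q}&=\frac12\int\phi_w\,d\rho_{P,Q}(w)-\frac12\int\phi_w\,d\rho_{Q,P}(w),\\
t_{(P,Q)}&=\frac{100\,\ell(P,Q)}{\eps}\Big[f_{P,Q}-\frac{P+Q}2f_{P,Q}\Big].
\end{align*}
For the other pairs we set $t_{(P,Q)}=0$. By \eqref{eq-adv}, $(Q-P)f_{P,Q}\ge\eps/6$.

\emph{Step 3: the uniform bound.} Let $\lambda=1/(400\tau\eps)$. It is at most $1$, because $\tau\eps=\min\{k+1,1/\eps\}\ge1$. Write $h=h(\Pbar,P)$ and define, from the uncorrupted data,
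\[
\Xi=\log\bigg[\frac12\sum_{\pm}\int\exp\Big(\lambda m\big[\pm(\PP_m-P)\phi_w-4\lambda P\phi_w^2\big]\Big)d\Pi(w)\bigg]-7mh^2.
\]
By Lemma~\ref{lem-lap}, $\E e^{\Xi}\le1$.

Apply \eqref{eq-dv} to the distribution which picks a uniform sign and then draws $w$ from $\rho_{P,Q}$ if the sign is $+$ and from $\rho_{Q,P}$ otherwise. If $k'$ observations are corrupted, \eqref{eq-var} and \eqref{eq-kl} give, simultaneously for all distant $Q$,
\[
(\PP_m-P)f_{P,Q}\le4\lambda\tau\eps^2+\frac{7h^2}\lambda+\frac{5(I_n+1)+\xi}{\lambda m}+\frac{2k'}m+\frac{(\Xi-\xi)_+}{\lambda m}.
\]
For suitable constants $C$ and $c$ in the theorem, each of the first four terms is at most $\eps/100$, and so is $1/(\lambda m)$. Subtracting $(Q-P)f_{P,Q}/2\ge\eps/12$, we get
\[
\PP_mt_{(P,Q)}+\ell(P,Q)\le\ell(P,Q)\,(\Xi-\xi)_+\qquad\text{for all distant }Q.
\]
For the other $Q$, the left-hand side is at most $4r$. The event $\{\Xi>\xi\}$ has probability at most $e^{-\xi}$, and $\E(\Xi-\xi)_+\le e^{-\xi}$. Both conclusions follow. \qed

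\section{Proofs of the lower bounds}\label{sec-low}
\subsection{Two couplings}
\begin{lem}\label{lem-coup}
Let $X_1,\dots,X_n$ be i.i.d.\ with distribution $P\in\sM$. Let $Z$ be a random variable such that, for each $i$, the conditional distribution of $X_i$ given $Z$ is $Q_Z\in\sM$. If $\ell(P,Q_Z)\ge r$ almost surely, then $\cT_n\ge r$.
\end{lem}
\begin{proof}
Consider a family of tests for which $v=\sup_Q\E_Q\Delta(Q)$ is finite. For every $Q\in\sM$ we have $Qt_{(Q,P)}+\ell(P,Q)\le v$. By antisymmetry,
\[
\E\big[\PP_nt_{(P,Q_Z)}\mid Z\big]=Q_Zt_{(P,Q_Z)}\ge r-v.
\]
Hence $v\ge\E_P\Delta(P)\ge2r-v$.
\end{proof}

\begin{lem}\label{lem-sign}
Let $B_1,\dots,B_l$ be independent uniform signs with sum $W$, and let $\kappa\in[0,1]$. Given these variables, draw a sign $\sigma$ with mean $\kappa\,\mathrm{sign}(W)$. Then $\sigma$ is uniform and $\E[B_i\mid\sigma]=\kappa\gamma_l\sigma$, where $\gamma_l=\E|W|/l\ge(3l)^{-1/2}$.
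\end{lem}
\begin{proof}
The first claims follow from symmetry and exchangeability. The bound on $\gamma_l$ follows from H\"older's inequality, since $\E W^2=l$ and $\E W^4\le3l^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-log}(ii)}
\emph{The model.} Let $a=(3n)^{-1/2}$. For an integer $L\ge2$, set $B=\lceil C_1L^5\rceil$ and $D_j=B^j$, where $C_1$ is a large numerical constant. Take the largest $L$ such that $a\sum_{j\le L}D_j\le1/2$. Then $L\ge c\log n/\log\log n$.

Consider a tree whose root has depth $1$ and whose leaves have depth $L+1$. A node $v$ of depth $j\le L$ has one child $w$ for each vector $s_w\in\{-1,1\}^{D_j}$. An observation consists of one vector $\chi_v\in\{-1,1\}^{D_j}$ for each such node $v$. Let $P_0$ be the uniform distribution on the set of observations.

For a leaf $z$, let $Q_z$ be the distribution with independent coordinates and the following means. If the path from the root to $z$ goes from $v$ to its child $w$, then $Q_z\chi_v=as_w$. If $v$ is not on this path, then $Q_z\chi_v=0$. By the choice of $L$, the density of $Q_z$ with respect to $P_0$ lies in $[1/2,e^{1/2}]$.

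Let $K$ be the set of the functions $u=\sum_z\alpha_z(dQ_z/dP_0-1)$ with $\sum_z|\alpha_z|\le1$. For $u\in K$, set $x_v=P_u\chi_v/a$ and
\[
\|u\|=\sum_{j=1}^L\ \max_{v\text{ of depth }j}\frac{|x_v|}{\sqrt{D_j}},
\]
where $|\cdot|$ is the Euclidean norm. Assumption~\ref{ass-conv} holds, the diameter of the model is $2L$, and $\ell(P_0,Q_z)=L$ for all $z$.

\emph{The testing risk.} Draw an $n$-sample from $P_0$ and walk down the tree. At a node $v$, choose the child by applying Lemma~\ref{lem-sign} with $\kappa=a/\gamma_n$ to the $n$ observed values of each coordinate of $\chi_v$. Let $Z$ be the final leaf. The probability of $\{Z=z\}$ given the data is a product of factors, each of which involves a single coordinate. The coordinates thus remain independent given $Z$, and each $X_i$ has conditional distribution $Q_Z$. By Lemma~\ref{lem-coup}, $\cT_n\ge L$.

\emph{The minimax risk.} Fix $u\in K$ and a representation $(\alpha_z)$ of it. Let $\alpha_w$ and $\beta_w$ be the sums of the $\alpha_z$ and of the $|\alpha_z|$ over the leaves below $w$. For $v$ of depth $j$,
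\[
x_v=\sum_{w\text{ child of }v}\alpha_ws_w\qquad\text{and}\qquad|x_v|\le\beta_v\sqrt{D_j}.
\]

Take three disjoint subsamples of size $\lfloor n/3\rfloor$. Let $Y_v,Y_v',Y_v''$ be the corresponding empirical means of $\chi_v/a$. Since $P_u\le2P_0$, the vector $\chi_v$ is subgaussian with a numerical constant. Hence $\E e^{\theta\cdot(Y_v-x_v)}\le e^{C|\theta|^2}$ for all $\theta$, and likewise for $Y_v'$ and $Y_v''$. In particular $|Y_v|\le C\sqrt{D_j}$ with probability at least $1-e^{-D_j}$. Write
\[
Y_v\cdot Y_v'-|x_v|^2=(Y_v-x_v)\cdot x_v+Y_v\cdot(Y_v'-x_v)
\]
and condition on $Y_v$ in the second term. We find that
\[
\big|Y_v\cdot Y_v'-|x_v|^2\big|\le D_j/L^2
\]
outside an event of probability at most $C\exp(-cD_j/L^4)$. There are at most $2^{2D_j/B}$ nodes of depth $j$. For $C_1$ large enough, the inequality therefore holds at all the internal nodes on an event $\Omega$ of probability at least $1-1/L$.

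Flag an internal node $v$ of depth $j$ if $Y_v\cdot Y_v'>2D_j/L^2$. Let $\mathcal S$ be the set of the flagged nodes and their ancestors. On $\Omega$, every $v\in\mathcal S$ satisfies $\beta_v>1/L$, so $\mathcal S$ has at most $L$ nodes at each depth. Also on $\Omega$, every internal node $v\notin\mathcal S$ satisfies $|x_v|\le2\sqrt{D_j}/L$.

Set $\widehat x_v=0$ for $v\notin\mathcal S$. For $v\in\mathcal S$, let $\widehat x_v$ be the orthogonal projection of $Y_v''$ on the span of the vectors $s_w$, where $w$ runs over the children of $v$ in $\mathcal S$. On $\Omega$, this span has dimension at most $L$. Let $\E''$ be the expectation with respect to the third subsample. On $\Omega$, for $v\in\mathcal S$,
\[
\E''\frac{|\widehat x_v-x_v|}{\sqrt{D_j}}\le\sum_{w\text{ child of }v,\ w\notin\mathcal S}\beta_w+C\sqrt{\frac L{D_j}}.
\]
Consider all the nodes $w$ which appear in these sums as $v$ runs over $\mathcal S$. None of them is an ancestor of another, so their weights $\beta_w$ add up to at most $1$. Therefore, on $\Omega$,
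\[
\E''\sum_{j=1}^L\max_{v\text{ of depth }j}\frac{|\widehat x_v-x_v|}{\sqrt{D_j}}\le2+1+C\sum_{j=1}^LL\sqrt{\frac L{D_j}}\le C.
\]
Select the element of the model whose vector $(x_v)$ is closest to $(\widehat x_v)$ in this norm. This at most doubles the error, and the loss never exceeds $2L$. Hence $R_n\le C$. \qed

\subsection{Proof of Proposition~\ref{prop-sharp}}
Let $E=\{1,\dots,N\}\times\{-1,1\}^d$ and let $U$ be the uniform distribution on $E$. For $\sigma\in\{-1,1\}^{N\times d}$, define $Q_\sigma$ as follows. The first coordinate $J$ is uniform. Given $J=j$, the $d$ signs are independent with means $a\sigma_{j,1},\dots,a\sigma_{j,d}$. The model consists of $U$ and the $Q_\sigma$, with $\ell(U,Q_\sigma)=1$ and $\ell(Q_\sigma,Q_{\sigma'})=0$. Taking $M=U^{\otimes n}$ shows that $I_n\le nda^2$.

Draw an $m$-sample from $U$. For each $j$ and each of the $d$ coordinates, apply Lemma~\ref{lem-sign} with a common $\kappa$ to the observations such that $J=j$, and draw a uniform sign if there is none. The resulting array $\sigma$ is uniform and independent of the first coordinates. Given $\sigma$, each observation has distribution $Q_\sigma$ provided that $N=1$ or $d=1$, and that $\kappa\,\E\gamma_l=a$. Here $l$ is the number of observations which share its first coordinate, itself included. By Jensen's inequality, $\E\gamma_l\ge[3(1+(m-1)/N)]^{-1/2}$. When $N=1$ or $d=1$, Lemma~\ref{lem-coup} thus gives
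\begin{equation}\label{eq-fail}
\cT_m=1\qquad\text{as soon as}\qquad3a^2\big(1+(m-1)/N\big)\le1.
\end{equation}

(i) Take $N=1$, $a^2=481/(nI)\le1/n$ and $d=\lceil480/(n^2a^4)\rceil$. Then $I_n\le I$, and \eqref{eq-fail} applies for $m\le nI/1443$. Consider the sum of the inner products of all the pairs of observed sign vectors. Its mean is $0$ under $U$ and $\binom n2a^2d$ under $Q_\sigma$. In both cases its variance is at most $d\binom n2(1+2na^2)\le3d\binom n2$. By Chebyshev's inequality, thresholding at the midpoint gives an error probability at most $48/(n^2a^4d)\le1/10$.

(ii) Take $N=n$, $d=1$ and $a^2=72\eps$. Then $I_n\le72n\eps$, and \eqref{eq-fail} applies for $m\le n/(432\eps)$. Let $W_j$ be the sum of the signs of the observations with $J=j$, and let $W=\sum_j|W_j|$. Modifying one observation changes $W$ by at most $2$, so its variance is at most $n$.

Condition on the number of observations with $J=j$. The likelihood ratio of $|W_j|$ between $Q_\sigma$ and $U$ is increasing and does not depend on $\sigma$. The conditional mean of $|W_j|$ is thus at least as large under $Q_\sigma$ as under $U$. The difference equals $a^2$ when the number of observations is $2$, which happens with probability at least $1/6$. The means of $W$ therefore differ by at least $na^2/6=12\eps n\ge2(2k+4\sqrt n)$. Thresholding at the midpoint withstands $k$ corruptions with probability at least $15/16$. \qed

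\subsection{Proof of Theorem~\ref{thm-fail}}
\emph{The model.} Fix an odd integer $d$. Here $\langle\cdot,\cdot\rangle$ denotes the Hermitian product of $\mathbb C^d$. Let $\mathcal G$ be the set of real subspaces of $\mathbb C^d$ of real dimension $d$, endowed with its uniform distribution. For $V\in\mathcal G$ and $s\in(0,\pi/2)$, set
\[
V^s=\big\{x'\in\mathbb C^d:\ \langle x,x'\rangle\in e^{is}\R\ \text{ for all }x\in V\big\}.
\]
This is the real orthogonal complement of a unimodular multiple of $V$. Hence $V\mapsto V^s$ is a bijection of $\mathcal G$ which preserves the uniform distribution. We denote by $\lambda_V$ the uniform distribution on the unit sphere of $V$.

For each $j\ge1$, fix a Borel injection of $\mathcal G^{j-1}$ into $(0,\pi/2)$. Given $Z=(V_j)_{j\ge1}$, let $s_j$ be the image of $(V_1,\dots,V_{j-1})$. An observation is a triple $(d,j,x)$, where $j$ is called its level and $x$ is a unit vector. Define
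\[
U_d=\sum_{j\ge1}2^{-j}\,\delta_{(d,j)}\otimes\lambda_{\mathbb C^d},\qquad
Q_{d,Z}=\sum_{j\ge1}2^{-j}\,\delta_{(d,j)}\otimes\frac{\lambda_{V_j}+\lambda_{V_j^{s_j}}}2.
\]
The model consists of all these distributions, for all odd $d$ and all $Z$. Thus each level encodes all the previous ones, and the code can be read on pairs of observations.

\emph{Proof of (ii).} Choose an odd $d\ge n$. For each $j$, draw independent vectors $\zeta_{j,1},\dots,\zeta_{j,d}$ from $\lambda_{\mathbb C^d}$, and let $W_j$ be their real span. Draw independent levels $J_1,\dots,J_n$ with probabilities $2^{-j}$, and set $X_i=(d,J_i,\zeta_{J_i,i})$. This is an i.i.d.\ sample from $U_d$.

Toss a fair coin for each $j$ and define $V_j$ recursively. On heads, $V_j=W_j$. On tails, $V_j$ is determined by $V_j^{s_j}=W_j$. Given the coins, the map $(W_j)\mapsto Z=(V_j)$ is a bijection which preserves the product of the uniform distributions. Hence $Z$ is independent of the coins. Given $Z$ and the coins, $\zeta_{j,i}$ has distribution $\lambda_{W_j}$, by rotation invariance. It follows that each $X_i$ has distribution $Q_{d,Z}$ given $Z$. This distribution is singular with respect to $U_d$, and Lemma~\ref{lem-coup} gives $\cT_n=1$.

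\emph{Proof of (i).} We may assume that $k<n/2$, so that $d$ is found by a majority vote. Say that an ordered pair of observations of the same level has \emph{angle} $s\in(0,\pi/2)$ if the Hermitian product of their vectors is a nonzero element of $e^{is}\R$.

A nonzero real bilinear form is almost surely nonzero at a pair of independent uniform unit vectors. This has three consequences.
\begin{itemize}
\item Two independent draws from $\lambda_{\mathbb C^d}$, or from the same $\lambda_V$, have a given angle $s$ with probability zero. Indeed, the form $\mathrm{Im}(e^{-is}\langle x,x'\rangle)$ does not vanish when $x=x'\ne0$.
\item A draw from $\lambda_V\otimes\lambda_{V^s}$ has angle $s$ almost surely. Indeed, $iV\ne V$ because $d$ is odd. The Hermitian complement of $V$ thus has real dimension less than $d$, and it cannot contain $V^s$.
\item A draw from $\lambda_{V^s}\otimes\lambda_V$ has no angle in $(0,\pi/2)$.
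\end{itemize}
Consider two disjoint pairs of uncorrupted observations of level $j$. Under $U_d$, they almost surely do not have the same angle. Under $Q_{d,Z}$, if they have the same angle, it is almost surely $s_j$.

A \emph{certificate} at level $j$ consists of two disjoint groups of $k+2$ observations of that level, such that all the pairs from the first group to the second have the same angle. Each group contains at least two uncorrupted observations. Almost surely, whatever the corruption, there is thus no certificate under $U_d$, and every certificate at level $j$ has angle $s_j$ under $Q_{d,Z}$.

If there is no certificate, we output $U_d$. Otherwise, we take the largest certified level $j$, recover $V_1,\dots,V_{j-1}$ from the angle, and output $Q_{d,Z'}$ for a sequence $Z'$ which starts with these subspaces. The total variation error is then at most $2^{-j+1}$.

Let $p_j=2^{-j-1}$. Under $Q_{d,Z}$, level $j$ is certified as soon as each of its two spheres receives at least $2k+2$ of the original observations. If $np_j\ge4k+4$, Chernoff's bound shows that this fails with probability at most $2e^{-np_j/8}$. For all such $j$, the error therefore exceeds $4p_j$ with probability at most $2e^{-np_j/8}$. Summing over these dyadic values gives a risk at most $C(k+1)/n$. \qed

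\end{document}
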